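# The smooth Schubert varieties of Kac–Moody groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the smooth Schubert varieties in every flag variety $G/P$ of every complex symmetrizable Kac–Moody group. Each is an iterated fibre bundle with fibres from an explicit list, and each $G/P$ contains only finitely many. We also show that smoothness and rational smoothness agree for all Schubert varieties of $G$ exactly when the Dynkin diagram is a simply laced forest. This includes the affine types $D$ and $E$. The proofs use no computer calculation.

## 1. Introduction

Let $G$ be a complex Kac–Moody group with symmetrizable Cartan matrix, Weyl group $(W,S)$ and Dynkin diagram $\Gamma$. For $J\subseteq S$ and a minimal coset representative $w\in W^J$, let $X^J(w)\subseteq G/P_J$ be the Schubert variety. Write $S(w)$ for the support of $w$, and put
$$\Omega(w,J)=[e,w]\,W_J=\{x\in W: xW_J\le wW_J\}.$$

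Let $J\subseteq I$ and $w=vu$ with $v\in W^I$, $u\in W_I$. This is a *Billey–Postnikov (BP) decomposition* for $(J,I)$ if $suW_J\le uW_J$ for all $s\in S(v)\cap I$. Richmond and Slofstra [RS1, Theorem 3.3, Proposition 4.2, Lemma 4.3] proved the following in every Kac–Moody type.

- The BP condition holds if and only if $X^J(w)\to X^I(v)$ is a Zariski-locally trivial bundle with fibre $X^J(u)$.
- In that case $X^J(w)$ is (rationally) smooth if and only if the base and fibre are.
- BP decompositions are associative.

### Previous results

In finite type, Richmond and Slofstra [RS1] showed that every smooth Schubert variety is an iterated bundle of smooth Schubert varieties of Picard number one, and listed the latter. They built on work of Ryan, Wolper, Billey–Postnikov [BP], Oh–Yoo and Hong–Mok.

In infinite type, classifications were known in special cases.

- Billey and Mitchell [BM1, BM2] found the smooth and the rationally smooth Schubert varieties in affine Grassmannians. Haines and Richarz [HR] treated twisted affine Grassmannians.
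- Billey and Crites [BC] and Richmond and Slofstra [RS2] treated affine type $A$.
- Richmond and Slofstra [RS3] treated a class of Coxeter groups that excludes every diagram containing $A_3$.

Richmond and Slofstra conjectured that every rationally smooth element has a *Grassmannian* BP decomposition, meaning one with base of Picard number one [RS1, Conjecture 6.5]; see also [OR, Question 8.1]. Gaetz and Gao [GG] disproved this in type $\widetilde C_2$.

### New results

An *ascending path* is a path diagram with vertices $0,1,\dots,n$ such that
$$\langle\alpha_{i-1},\alpha_i^\vee\rangle=-1,\qquad \langle\alpha_i,\alpha_{i-1}^\vee\rangle=-a_i ,$$
where the positive integers $a_i=|\alpha_i|^2/|\alpha_{i-1}|^2$ are not all $1$. Put $K=\{1,\dots,n\}$. Call $m\in K$ *admissible* if $m=n$, or if $m<n$, $a_{m+1}=\dots=a_{n-1}=1$ and $a_n=2$. For such $m$ put
$$c_m=s_ms_{m+1}\cdots s_{n-1}\,s_n\,s_{n-1}\cdots s_1s_0 ,$$
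so that $c_n=s_n\cdots s_0$.

Call a pair $(w,J)$ with $w\ne e$ *elementary* if, after replacing $(S,J)$ by $(S(w),J\cap S(w))$, the set $\Omega=\Omega(w,J)$ has one of these forms:

- **(E1)** $W$ is finite and irreducible, and $\Omega=W$.
- **(E2)** $\Gamma$ is an ascending path and $\Omega=[e,c_m]\,W_K$.
- **(E3)** $\Gamma$ is an ascending path, $W_K$ is finite, and $\Omega=W_K\,[e,c_m^{-1}]$.

**Theorem A.** *The variety $X^J(w)$ is smooth if and only if there are subsets $J=J_0\subsetneq\dots\subsetneq J_r\subseteq S$ and a factorization $w=v_r\cdots v_1$, with $v_i\in W_{J_i}\cap W^{J_{i-1}}$, such that for every $i$:*

1. *the pair $(v_i,J_{i-1})$ is elementary;*
2. *$v_i\cdot(v_{i-1}\cdots v_1)$ is a BP decomposition for $(J,J_{i-1})$.*

**Theorem B.** *Every smooth Schubert variety is an iterated Zariski-locally trivial bundle, through the natural projections, with fibres of the following kinds.*

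1. *Rational homogeneous varieties of Picard number one.*
2. *Pasquier's horospherical varieties [P] of types $(B_n,\omega_{n-1},\omega_n)$, $(C_n,\omega_k,\omega_{k+1})$, $(F_4,\omega_2,\omega_3)$ and $(G_2,\omega_1,\omega_2)$.*
3. *Varieties of Picard number two given by (E3), where $a_1\ge2$, $m\geq 2$, and $K$ has a multiple edge. These have no nontrivial BP decomposition.*

*All of these occur.*

**Corollary.**

1. *Every $G/P$ contains only finitely many smooth Schubert varieties.*
2. *The smooth Kac–Moody Schubert varieties of Picard number one are exactly the varieties of kinds 1 and 2.*
3. *If the Cartan matrix is symmetric, all the fibres are homogeneous.*
4. *Grassmannian BP decompositions exist for all smooth Schubert varieties of Picard number at least two if and only if $\Gamma$ has no subdiagram as in kind 3. Among affine types, the only exceptions are $A_{2n}^{(2)}$ with $n\ge2$.*

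Peterson proved that rational smoothness implies smoothness in finite simply laced type [CK]. For whole Schubert varieties we determine how far this extends.

**Theorem C.** *All rationally smooth Schubert varieties of $G$ are smooth if and only if $\Gamma$ is a forest with only simple edges.*

Theorems A and C therefore classify the rationally smooth Schubert varieties in all affine flag varieties of types $\widetilde D_n$ and $\widetilde E_n$. We do not classify the singular rationally smooth varieties in the remaining types.

The proof isolates a class of "prime" Schubert varieties, classified in Sections 3–6. Section 7 shows that all other smooth ones are fibre bundles.

## 2. Tools

Roots may be real or imaginary, and a root is real exactly when it has positive norm. We order roots coefficientwise. For $I\subseteq S$, let $\Phi_I$ be the set of roots supported in $I$. Put $\alpha_I=\sum_{s\in I}\alpha_s$, which is a root when $I$ is connected. If $W_I$ is finite, $w_I$ is its longest element. General references are [Ka, Ku].

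A *Schubert set* is a set $\Omega=\Omega(w,J)$. It is a lower ideal in Bruhat order, and any finitely many of its elements have an upper bound in $\Omega$. We call it (rationally) smooth if $X^J(w)$ is, and *full* if $\Omega=W$.

If $\Omega$ is finite, it is an interval $[e,w']$ and we may take $J=\emptyset$. In that case $\Omega^{-1}$ is (rationally) smooth whenever $\Omega$ is. Indeed, both properties can be tested at the base point, and inversion on $U^-$ exchanges the two charts there.

Let $R=R(\Omega)$ consist of the positive real roots $\alpha$ with $s_\alpha\in\Omega$ and the positive imaginary roots $\alpha$ with $W_{\operatorname{supp}\alpha}\subseteq\Omega$. We use three standard facts.

- **(F1)** If $I$ is connected, $W_I$ is infinite and $W_I\subseteq\Omega$, then $I\subseteq J$. This holds because proper parabolic subgroups of $W_I$ have infinite index [De]. In particular, the imaginary roots in $R$ are supported in $J$.
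- **(F2)** If $\Omega$ is rationally smooth, then $|R\setminus\Phi_J|=\ell(w)$ [C1; Ku, Chapter 12]. If it is smooth, the tangent space at the base point is thus the sum of the lines $\mathfrak g_{-\alpha}$ with $\alpha\in R\setminus\Phi_J$.
- **(F3)** At least $\ell(x)$ reflections lie below any $x\in W$ (Deodhar's inequality [Dy2]).

The use of this tangent space as a $B$-module follows Carrell [C2].

**Lemma 2.1.** *Positive roots $\beta<\alpha$ are joined by an increasing chain of roots whose differences are simple roots. If $\Omega$ is smooth, $R$ is a lower ideal in the set of all positive roots.*

*Proof.* Let $I=\operatorname{supp}(\alpha-\beta)$. By induction it suffices to find $i\in I$ such that $\alpha-\alpha_i$ or $\beta+\alpha_i$ is a root. Suppose there is none. Then $\langle\alpha,\alpha_i^\vee\rangle\le0\le\langle\beta,\alpha_i^\vee\rangle$ for $i\in I$, so no component of $I$ has finite type.

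Some component $I_0$ meets or is adjacent to $\operatorname{supp}\beta$. Write $\beta=\beta'+\beta''$, where $\beta'$ is the part on $I_0$. For $i\in I_0$ we have $\langle\beta',\alpha_i^\vee\rangle\ge-\langle\beta'',\alpha_i^\vee\rangle\ge0$. By [Ka, Theorem 4.3], both sides vanish. Hence $\beta''=0$, the diagram $I_0$ is affine, and $\beta$ is imaginary. But then $\beta+\alpha_i$ is a root for a shortest $\alpha_i$ in $I_0$, a contradiction.

For the second statement, let $\alpha\in R\setminus\Phi_J$ and suppose $\alpha-\alpha_i$ is a root. Since $\dim\mathfrak g_{-\alpha}=1$, $\mathfrak{sl}_2$-theory gives $[e_i,\mathfrak g_{-\alpha}]\neq0$. The tangent space in (F2) is $B$-stable, so $\alpha-\alpha_i\in R$. ∎

Thus, when $\Omega$ is smooth and not full, **no root of $R$ lies above an imaginary root of full support**.

Next we adapt the pattern method of [BP, BB]. A *sub-basis* is a finite set $\Delta$ of positive real roots, none of which is a sum of two or more positive real roots from the span of $\Delta$. For example, positive real roots with disjoint supports form a sub-basis. Let $W_\Delta$ be the group generated by the reflections in $\Delta$.

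**Lemma 2.2.** *Let $\Omega$ be (rationally) smooth and let $\Delta$ be a sub-basis. Let $x\in\Omega$ be such that $x^{-1}$ keeps positive all positive real roots in the span of $\Delta$. Then the pattern $\{y\in W_\Delta:yx\in\Omega\}$ is a (rationally) smooth Schubert set for the Cartan matrix of $\Delta$. For $x=e$ its parabolic subset is $\Delta\cap\Phi_J$.*

*Proof.* Let $U$ be the span of $\Delta$, and let $W_U$ be generated by the reflections in the real roots of $U$. The indecomposable positive real roots of $U$ form a simple system $\Delta_U\supseteq\Delta$ for $W_U$ [Dy1]. The difference of two of them has positive norm and is not a real root, so it is not a root. Hence the root vectors for any finite $\Delta'\subseteq\Delta_U$ satisfy the Serre relations.

The corresponding Kac–Moody group $G'$ acts on $V(\lambda)$, where $\lambda$ is dominant with stabilizer $W_J$. The extremal vector of weight $x\lambda$ is a highest weight vector for $G'$, so its projective orbit is a flag variety of $G'$. Let $T_U$ be the subtorus annihilated by $U$. The cell of $y$ in this flag variety is the $T_U$-fixed part of the cell of $yx$ in $G/P_J$, since the same root subgroups sweep out both.

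Take $\Delta'\supseteq\Delta$ large enough to account for the finitely many $T$-fixed points of $X=X^J(w)$ in $W_UxP_J/P_J$. The union $Y$ of their $G'$-cells is a connected union of Schubert varieties of $G'$. The fixed locus $X^{T_U}$ is a finite disjoint union of such closed sets, so $Y$ is one of its connected components.

Torus fixed loci inherit smoothness and rational smoothness [Br]. So $Y$ is (rationally) smooth, hence irreducible, hence a single Schubert variety. To pass from $\Delta'$ to $\Delta$, apply the same argument inside $G'$ to the Levi subgroup given by $\Delta$. ∎

Patterns are taken at $x=e$ unless stated otherwise. For a plane $\Pi$ spanned by real roots, let $W_\Pi$ be the dihedral group generated by the reflections in its real roots. Two elements of $W$ are *neighbours* if they differ by a reflection.

**Lemma 2.3.** *Let $\Omega$ be rationally smooth.*

1. *If $D$ is a coset of $W_\Pi$, all elements of $\Omega\cap D$ have the same number of neighbours in $\Omega\cap D$. This number is infinite only if $D\subseteq\Omega$.*
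2. *If $\Omega'\supseteq\Omega$ is rationally smooth and contains the same reflections, then $\Omega'=\Omega$.*

*Proof.* By Lemma 2.2, a nonempty $\Omega\cap D$ is a lower interval in a dihedral group, or the whole group. This gives (1).

Call $x\in\Omega$ saturated if all its neighbours in $\Omega'$ lie in $\Omega$. The identity is saturated. Let $x$ be saturated, let $y\in\Omega$ be a neighbour of $x$, and let $z\in\Omega'$ be a neighbour of $y$. All three lie in one coset $D$ as in (1). The nested sets $\Omega\cap D$ and $\Omega'\cap D$ have the same neighbours at $x$, so they coincide. Thus $z\in\Omega$, and $y$ is saturated. Connectedness of the two neighbour graphs gives (2). ∎

**Lemma 2.4.** *Let $[e,w]$ be rationally smooth, and let $s\in S(w)$ satisfy $ws>w$. Then there is $\varepsilon\in R$ with $s\varepsilon>\varepsilon$, $s\varepsilon\notin R$ and $s_\varepsilon<s\,s_\varepsilon\le w$.*

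*Proof.* By (F2) and (F3), some reflection $t\le ws$ is not below $w$. Then $t\ne s$, $ts<t$ and $ts\le w$. Take $s_\varepsilon=sts$, which has length $\ell(t)-2$. ∎

The next lemma is known; see [HLL, Lemma 3.4] and its references, which also cover the $C_3$ case of Lemma 2.7.

**Lemma 2.5.** *In types $G_2,B_3,D_4,F_4$, the set $R$ of a smooth Schubert set cannot miss exactly one positive root.*

*Proof.* Otherwise a Schubert divisor in $G/B$ is smooth. In these types $w_S=-1$, so such a divisor is the zero scheme of the coordinate of weight $-\omega_s$ in $V(\omega_s)$, for some $s$. Its differential vanishes at the base point, because $2\omega_s$ is not a root. ∎

**Lemma 2.6.** *In rank two, let $\alpha,\beta$ be the simple roots, with $|\alpha|\le|\beta|$, and let $\Omega\neq W$ be smooth. Then $\Omega=[e,w]$, and either $\ell(w)\le2$, or*
$$|\alpha|<|\beta|,\qquad w=s_\beta s_\alpha s_\beta,\qquad R=\{\alpha,\beta,\alpha+\beta\},\qquad s_\beta\alpha=\alpha+\beta .$$

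*Proof.* Suppose $\ell(w)\geq3$. By Lemma 2.1, $\alpha+\beta\in R$. This root is therefore real, which forces $\langle\alpha,\beta^\vee\rangle=-1$. If $|R|>3$, then $2\alpha+\beta\in R$ is real too, so the type is $B_2$ or $G_2$. In type $B_2$ this makes $\Omega$ full. In type $G_2$ the reflection in $2\alpha+\beta$ has length five, so $\Omega$ is full by Lemma 2.5. ∎

**Lemma 2.7.** *Let $\Omega$ be smooth, and let $x,y,z$ be a sub-basis whose diagram is a path with middle vertex $y$. If $|z|>|y|$ and $x+y,\ y+z\in R$, then $2y+z\in R$.*

*Proof.* Suppose not. By Lemma 2.6, the pattern on $\{y,z\}$ is $[e,s_zs_ys_z]$. Hence $y\notin\Phi_J$, the root $x+y$ is real, and the pattern on $\{x,y,z\}$ is a finite interval $[e,w]$.

Since $s_ys_zs_y\not\le w$ and $s_x$ commutes with $s_z$, there is a reduced factorization $w=s_zus_z$ with $u\in\langle s_x,s_y\rangle$. Below $w$ lie at least $\ell(u)$ reflections of $\langle s_x,s_y\rangle$, as well as $s_z$, $s_zs_ys_z$ and $s_zs_{x+y}s_z$. This exceeds $\ell(w)=\ell(u)+2$, contradicting (F2). ∎

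## 3. Prime Schubert sets

Call $\Omega$ *prime* if it is not contained in $W_{I'}W_I$ for any proper subsets $I',I\subsetneq S$. A *path word* from $t$ to $s$ is the product $t\cdots s$ along a path in $\Gamma$.

**Lemma 3.1.**

1. *We have $\Omega\not\subseteq W_{S\setminus t}W_{S\setminus s}$ if and only if $\Omega$ contains a path word from $t$ to $s$.*
2. *A reflection in $W_{I'}W_I$ lies in $W_{I'}$ or in $W_I$. So a Schubert set containing a reflection of full support is prime.*
3. *If $\Gamma$ is a tree and $\Omega$ is prime, then $R$ contains a real root of full support. If $\Gamma$ is also simply laced, then $\alpha_I\in R$ for all connected $I$.*

*Proof.* (1) In an element of $W_{S\setminus t}W_{S\setminus s}$, no such path word is a subword. Conversely, suppose a reduced word has no such subword. Commute to the left all letters that begin a subword tracing a walk in $\Gamma$ to $s$. The left part contains no $t$, and the right part contains no $s$.

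(2) Suppose $s_\alpha\in W_{I'}W_I$ and $s\in\operatorname{supp}\alpha\setminus I$. Then $\omega_s-s_\alpha\omega_s$ is a nonzero multiple of $\alpha$ supported in $I'$.

(3) This is a gossip argument on the tree. Take a reduced word for an element of $\Omega$ above all path words. Say that a position *hears* $t$ if a path word from $t$ occurs as a subword ending at that position. The last occurrence of any letter hears all of $S$. Let $i$ be the first position that hears all of $S$, and let $z$ be its letter.

We claim that for every $t\ne z$ the path word $zy\cdots t$ occurs starting at $i$. Let $i'$ be the last occurrence of $y$ before $i$. It hears everything on the $y$-side of the edge $zy$. So it fails to hear some $r$ on the $z$-side. In any occurrence of the path word $r\cdots zy\cdots t$, the letter $y$ therefore comes after $i'$, and so after $i$. This proves the claim.

Let $p$ be the product of the generators other than $z$, each placed to the left of its neighbour towards $z$. We have shown that $pzp^{-1}$ is a subword. Its root $p\alpha_z$ has full support, and equals $\alpha_S$ in the simply laced case. The same argument applies to each subtree $I$. ∎

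**Lemma 3.2.** *Let $\Omega(w,J)$ be smooth and prime, with $J\ne S$. Then:*

- *$\Gamma$ is a tree, and each edge has a Cartan entry $-1$;*
- *root lengths weakly increase away from any shortest vertex, and weakly decrease away from any longest vertex;*
- *for connected $I$, the root $\alpha_I$ is real, lies in $R$, and has the length of the shortest simple root in $I$.*

*Proof.* Primeness implies that, for each $s\notin J$, the minimal representative of $wW_{S\setminus s}$ has full support. In particular $S(w)=S$.

Let $ws_\beta$ range over the elements covered by $w$ in $W^J$. By the Chevalley formula and integral Poincaré duality, the matrix $(\langle\omega_s,\beta^\vee\rangle)_{s\notin J,\ \beta}$ is square and unimodular.

In a reduced word for $w$, choose $s\notin J$ whose last occurrence is furthest left. Write $w=vu$ with $v\in W^{S\setminus s}$ and $u\in W_{S\setminus s}$. Then $u$ involves all other elements of $S\setminus J$. The variety $X^J(u)$ is smooth, being a pattern at $v$. So $u$ covers exactly $|S\setminus J|-1$ elements of $W^J$. Each gives a root $\beta$ not involving $\alpha_s$. Hence exactly one $\beta$ involves $\alpha_s$, and $\langle\omega_s,\beta^\vee\rangle=1$.

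Put $\gamma=u\beta$. Every left descent $t$ of $v$ gives a cover $tw<w$ whose root involves $\alpha_s$. Hence $t$ is unique and $\gamma=-v^{-1}\alpha_t$. Given $j\in S$, write $v=v_1v_2$ with $e\ne v_1\in W^{S\setminus j}$ and $v_2\in W_{S\setminus j}$. Then $t$ is a left descent of $v_1$, so $\gamma=v_2^{-1}(-v_1^{-1}\alpha_t)$ involves $\alpha_j$. Thus $\gamma$ has full support.

Let $\sigma=\sum_{j\in S}\alpha_j^\vee$, a root of the dual system. The difference $\gamma^\vee-\sigma$ is a nonnegative combination of the $\alpha_j^\vee$ with $j\neq s$, and $v$ keeps these positive. So $v\sigma<0$, and $\sigma$ is real.

In any connected symmetrizable diagram, orient a spanning tree away from a shortest vertex $r$. Then
$$|\alpha_S|^2=|\alpha_r|^2-\sum_{p\to q}\bigl(|\langle\alpha_p,\alpha_q^\vee\rangle|-1\bigr)|\alpha_q|^2-\sum_{\text{other edges }pq}2|(\alpha_p,\alpha_q)| .$$
Every nonzero subtracted term is at least $|\alpha_r|^2$. So $\alpha_S$ is real exactly when the diagram is a tree and $\langle\alpha_p,\alpha_q^\vee\rangle=-1$ for all $p\to q$.

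Apply this to $\sigma$. It shows that $\Gamma$ is a tree whose lengths decrease away from a longest vertex. Lemmas 3.1(3) and 2.1 now give $\alpha_S\in R$, so $\alpha_S$ is real by (F1). Applying the formula to $\Gamma$ and its subtrees gives the remaining assertions. ∎

In the situation of Lemma 3.2, or for a rationally smooth prime set on a simply laced tree, take disjoint connected sets $I_1,\dots,I_p$ with connected union. We call the pattern on $\alpha_{I_1},\dots,\alpha_{I_p}$ a *contraction*. It is prime by Lemma 3.1(2). If $J\neq S$ and the $I_j$ cover $S$, its parabolic subset is proper. It can then be full only if it has finite type.

## 4. Simply laced trees

**Proposition 4.1.** *If $\Gamma$ is a simply laced tree, every rationally smooth prime Schubert set is full.*

*Proof.* Suppose $\Omega$ is not full. By Lemma 2.3(2), there is a positive real root outside $R$. Take one of minimal height, say $\mu$. By Lemma 3.1(3), it is not an $\alpha_I$.

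Call a root *good* if it is the highest root of a subsystem of type $D_4$ cut out by a subspace. Patterns of type $D_4$ are smooth by Peterson's theorem [CK]. So Lemma 2.5 shows that $\mu$ is not good.

If $\alpha$ is good and $(\alpha,\alpha_i)<0$, then $\alpha_i$ is not in its subsystem, so $s_i\alpha$ is good. If $s_i\alpha_I>\alpha_I$ is not of the form $\alpha_{I'}$, then $i$ has degree at least three in $I$. When the degree is three, $s_i\alpha_I$ is good: use $\alpha_i$ and the sums over the three branches. If all degrees in $\Gamma$ are at most three, induction on height now shows that every positive real root is good or an $\alpha_I$. This is a contradiction.

Otherwise contract $\Gamma$ onto a star with four leaves. It remains to exclude $\Gamma=\widetilde D_4$ with $\Omega=[e,w]$ finite. Let $c$ be the centre, let $x$ denote a leaf, and let $\delta$ be the null root.

The roots $\delta\pm\alpha_x$ are good: delete the leaf $x$, or contract its edge. The other positive roots of these subsystems are $\alpha_I$'s. So $R$ contains the set $R_0$ of all $\alpha_I$ and all $\delta\pm\alpha_x$. Since
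$$s_x(\delta+\alpha_c)=s_c(\delta+\alpha_x),$$
the induction above shows that only $\delta+\alpha_c$ can be neither good nor an $\alpha_I$. Hence $\mu=\delta+\alpha_c$.

Lowering a root by a simple reflection lowers its reflection in Bruhat order. A root of minimal height in $R\setminus R_0$ would therefore be $\mu$ or $\mu+\alpha_x$, and either forces $\mu\in R$. So $R=R_0$.

By Lemma 2.4, every leaf is a descent of $w$ on both sides. The pattern on $\{\alpha_c,\alpha_S\}$ has length two. After inverting $w$ if necessary, we may assume $s_cs_{\alpha_S}\notin\Omega$. The only candidates for $\varepsilon$ in Lemma 2.4 with $s=s_c$ are $\alpha_S$ and the $\delta+\alpha_x$. Each has $s_\varepsilon\ge s_{\alpha_S}$, so none is possible. Thus every generator is a right descent of $w$, which is impossible in an infinite group. ∎

## 5. Ascending paths

On an ascending path write $\alpha_{i,j}=\alpha_i+\dots+\alpha_j$. For admissible $m$ put
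$$\mathcal C_m=\{\alpha_{0,i}:0\le i\le n\}\cup\{\alpha_{0,n}+\alpha_{i,n-1}:m\le i<n\}.$$
This is a chain of $\ell(c_m)$ roots. It is obtained from $\alpha_0$ by applying in turn the letters of $c_m$ to the left of $s_0$. The corresponding reflections increase in Bruhat order. Let $\mathcal C$ be the largest of the sets $\mathcal C_m$.

Let $l$ be the least index with $a_l\ge2$. Call $j\in\{1,\dots,n-1\}$ *critical* if $a_{j+1}\ge2$ and either $j+1<n$ or $a_n\ge3$. Define roots
$$\eta=2\alpha_{0,l-1}+\alpha_l,\qquad \xi_j=\alpha_{0,j+1}+\alpha_j\quad(j\text{ critical}).$$
Since $|\xi_j|^2=|\alpha_0|^2+(2-a_{j+1})|\alpha_j|^2$, the root $\xi_j$ is imaginary when $a_{j+1}\ge3$.

**Lemma 5.1.**

1. *Every positive root outside $\Phi_K\cup\mathcal C$ lies above $\eta$ or some $\xi_j$.*
2. *$X^K(c_m)$ is a projective space. Its fixed points have weights $\omega_0$ and $\omega_0-\gamma$ for $\gamma\in\mathcal C_m$.*
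3. *If $W_K$ is finite, at most one $s_k$ with $k\in K$ fails to preserve $\mathcal C_m$. There is one exactly when $K$ has a multiple edge and $m\ge2$. Then $k=m-1$ if $a_n=2$, and otherwise $\{k,k+1\}$ is the multiple edge of $K$.*

*Proof.* For $j\in K$, the possibly nonzero values of $\langle\gamma,\alpha_j^\vee\rangle$ are as follows.

- For $\gamma=\alpha_{0,i}$, they are $1-a_{j+1}$ for $j<i$, then $1$ for $j=i$, and $-1$ for $j=i+1$.
- For $\gamma=\alpha_{0,n}+\alpha_{i,n-1}\in\mathcal C$, they are $1-a_{j+1}$ for $j<i-1$, then $1-2a_i$ for $j=i-1$, and $1$ for $j=i$.

So $s_j$ fixes $\gamma\in\mathcal C$ or moves it one step along $\mathcal C$, unless $j$ is critical and $j+1\in\operatorname{supp}\gamma$.

This gives (3), since a connected finite diagram has at most one multiple edge. It also gives the weights in (2), by induction on suffixes of $c_m$. These weights form a chain with all Chevalley coefficients $1$. So $X^K(c_m)$ has degree one and is linear.

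For (1), Lemma 2.1 reduces us to roots $\gamma+\alpha_j\notin\mathcal C$ with $\gamma\in\mathcal C$. Let $j\in K$. Since $\gamma\in W_K\alpha_0$, the vectors $\gamma\pm\alpha_j$ are not both roots, so $\langle\gamma,\alpha_j^\vee\rangle<0$. Hence $j$ is critical and $\gamma+\alpha_j\ge\xi_j$.

Now let $j=0$. If $l=1$, then $\gamma+\alpha_0\ge\eta$. If $l>1$, positivity of $s_0(\gamma+\alpha_0)$ forces $\alpha_1$ to have coefficient $2$ in $\gamma$. Then $\Gamma$ has type $C$ and $\gamma+\alpha_0=\eta$. ∎

In particular (E2) is smooth, and so is its inverse (E3).

## 6. The smooth prime sets

**Proposition 6.1.** *Let $\Omega$ be smooth, prime and not full. Then $\Gamma$ is an ascending path, $R=\Phi_K^+\cup\mathcal C_m$ for an admissible $m$, and $\Omega$ has form (E2) or (E3).*

*Proof.* We use induction on the rank, starting from Lemma 2.6. The induction hypothesis gives:

> **(IH)** A contraction of smaller rank is either full, or an ascending path whose first simple root has coefficient at most one in all roots of its set $R$.

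By Lemma 3.2 and Proposition 4.1, $\Gamma$ is a tree with a multiple edge.

**Step 1. $\Gamma$ has no branch vertex.**

Suppose it has one. Choose three edges in different branches, one of them multiple, and contract all other edges. The result is a star with three leaves and a multiple edge, so it has infinite type. By (IH), $\Gamma$ is this star.

If a leaf were shorter than the centre, contracting its edge would give a path with strictly shortest middle vertex. This contradicts Lemma 3.2. The same lemma then shows that the simple roots are a centre $y$, two leaves $x_1,x_2$ of the same length as $y$, and a longer leaf $z$.

Lemma 2.7, applied to $x_1,\ y+x_2,\ z$, gives $2x_2+2y+z\in R$. By (IH), the pattern on $\{x_2,y,z\}$ is full. So is the one on $\{x_1,y,z\}$. They are not both inside $J$, so they have type $C_3$. Thus $\Gamma$ is affine, with null root $\delta=x_1+x_2+2y+z$, and $\Omega=[e,w]$ is finite.

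No root of $R$ lies above $\delta$. So $R$ consists of the positive roots of the two $C_3$'s, together with $x_1+x_2+y$ and $\alpha_S$.

The pattern on $\{y,\alpha_S\}$ has length two. After inversion we may assume $s_ys_{\alpha_S}\notin\Omega$. Lemma 2.4 then shows that $s_y$ and $s_z$ are right descents of $w$.

Put $\zeta=2y+z$. The pattern on $x_1,\zeta,x_2$ has a strictly longest middle vertex, so it is not prime. Both its edges are full. By Lemma 3.1(1) and symmetry, we may assume $s_{x_2}s_\zeta s_{x_1}\notin\Omega$. For $s=s_{x_2}$, the only candidates in Lemma 2.4 are $\varepsilon=x_1+\zeta$ and $2x_1+\zeta$. Both have $s_\varepsilon\ge s_\zeta s_{x_1}$. So $s_{x_2}$ is a right descent too.

Let $L=\{x_2,y,z\}$. By Lemma 2.2, the set $\{p\in W_L:ps_{x_1}\in\Omega\}$ has a maximum $p$. It satisfies $p\ge s_\zeta$ and $p\ge s_{x_2}s_y$. Since $x_1$ is antidominant for $L$, the root $p(x_1)$ lies above both $x_1+\zeta$ and $x_1+y+x_2$, hence above $\delta$. But $ps_{x_1}p^{-1}\in\Omega W_L=\Omega$, a contradiction.

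By Lemma 3.2, $\Gamma$ is therefore an ascending path, and we may assume $n\ge2$.

**Step 2. $W_K\subseteq\Omega$.**

Otherwise, by (IH), $K$ has a multiple edge $\{i-1,i\}$ and $2\alpha_{1,i-1}+\alpha_i\notin R$. This contradicts Lemma 2.7 for $\alpha_0,\ \alpha_{1,i-1},\ \alpha_i$.

**Step 3. $\eta\notin R$.**

Suppose $\eta\in R$. We write roots as coefficient vectors.

*Case $l=n$.* The contraction $(\alpha_{0,n-1},\alpha_n)$ is full, so $a_n\le3$. If $a_n=2$, then $\eta$ is the highest root of $C_{n+1}$ and $\Omega$ is full. If $a_n=3$, then $R$ contains $3\alpha_{0,n-1}+2\alpha_n$, which lies above the imaginary root $\xi_{n-1}$. Both are contradictions.

*Case $n=2$, $l=1$.* Put $a=a_1$ and $b=a_2$. By Lemma 2.6, $W_{\{0,1\}}\subseteq\Omega$. Choose $x\in\Omega$ above $s_0s_1s_0$, $s_0s_1s_2$ and $s_2s_1s_0$.

If $s_0s_1s_2s_1s_0\in\Omega$, then $(ab,b,1)\in R$. If not, every $s_2$ between the first and last $s_0$ in a reduced word for $x$ can be commuted outside them. This gives a reduced factorization
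$$x=p\,u\,p',\qquad u=s_0s_1\cdots s_0\in W_{\{0,1\}},\qquad p,p'\in W_K,\qquad p,p'\ge s_2. \tag{1}$$
Then $s_2s_0s_1s_0s_2\in\Omega$. In either case $(a,1,1)\in R$.

So the contraction $(\alpha_0,\alpha_{1,2})$ is full and $a\le3$. If $a=3$, then $R$ contains $(3,2,2)$, which lies above the imaginary root $(3,2,1)$. So $a=2$. If $b=1$, then $R$ contains all positive roots of $B_3$ except possibly the highest, and Lemma 2.5 makes $\Omega$ full.

So $b\ge2$, and $(2,2,1)$ is imaginary. Hence $(2b,b,1)$ and $(2,b+1,1)$ are not in $R$. The first exclusion gives (1) with $u=s_0s_1s_0$. The second says $s_1s_2us_2s_1\notin\Omega$, so $s_1s_2\not\le p$ or $s_2s_1\not\le p'$.

If $\Omega$ is finite, take $x$ maximal, and assume the first alternative by inversion. If $\Omega$ is infinite, then $J=K$. Take $x\in wW_K$ long, which forces the first alternative. In both cases $p\in\{s_2,s_2s_1\}$, so $xW_K=s_2s_0s_1s_0W_K$. Now (F2) and Step 2 give $|R\setminus\Phi_K|\le4$. But $R$ contains the five roots
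$$(1,0,0),\ (1,1,0),\ (2,1,0),\ (1,1,1),\ (2,1,1).$$

*Case $n\ge3$, $l<n$.* The contraction $(\alpha_{0,l-1},\alpha_l,\alpha_{l+1,n})$ is full, so it has type $B_3$. Hence $a_l=2$, and $R$ contains $2\alpha_{0,l-1}+\alpha_{l,n}$ and $2\alpha_{0,l}+\alpha_{l+1,n}$.

By (IH), contracting any nonempty set of edges other than $\{l-1,l\}$ gives a full pattern of finite type. So there is only one multiple edge, and $\Gamma$ is $B_{n+1}$, $F_4^{(1)}$, $E_6^{(2)}$ or $F_4$.

In type $B_{n+1}$, the contraction $(\alpha_0,\alpha_{1,n-1},\alpha_n)$ puts the highest root in $R$, so $\Omega$ is full.

In the two affine types, contract an end edge to obtain $F_4$. Its highest root is
$$(2,4,3,2,2)>(2,4,3,2,1)=\delta\qquad\text{or}\qquad(2,2,4,3,2)>(1,2,3,2,1)=\delta,$$
respectively. Neither can lie in $R$.

In type $F_4$ we have $(2,2,2,1)\in R$. The missing roots therefore form a final segment, of size $d\geq1$, of the chain
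$$(1,3,2,1)<(2,3,2,1)<(2,4,2,1)<(2,4,3,1)<(2,4,3,2).$$
Write $\Omega=[e,w_Sy]$. Then $\ell(y)=d$, and $\alpha\in R$ exactly when $y\le w_Ss_\alpha$. With $L=\{0,1,2\}$, the elements $w_Ss_\alpha$ for the last four roots are
$$w_K,\qquad s_2s_3w_Ls_3s_2,\qquad s_3w_Ls_3,\qquad w_L .$$
Lemma 2.5 excludes $d=1$. Every element of length two lies below $s_3w_Ls_3$, which excludes $d=2$. So $y\not\le s_2s_3w_Ls_3s_2$, that is, $y\notin W_{\{2,3\}}W_LW_{\{2,3\}}$.

Any word without the subword $s_1s_2s_3s_2s_1$ represents an element of that product. To see this, cut after the last $s_3$ not preceded by a subword $s_1s_2$, and cut again before the next $s_3$. The three pieces lie in $W_{\{2,3\}}W_{\{0,1\}}$, $W_L$ and $W_{\{0,1\}}W_{\{2,3\}}$.

Hence $y=s_1s_2s_3s_2s_1$ and $d=5$. But then $y\le w_K$, so $(2,3,2,1)\in R$, a contradiction.

**Step 4. $R=\Phi_K^+\cup\mathcal C_m$ for some $m$.**

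Suppose $\xi_j\in R$ for a critical $j$. If $j+1=n$, then $\xi_j$ is imaginary of full support, which is impossible. Otherwise $\alpha_j,\ \alpha_{0,j+1},\ \alpha_{j+2}$ form a sub-basis. Indeed, a decomposition of the middle root within their span would use $\alpha_{0,j+1}-\alpha_j$, which has disconnected support. Lemma 2.7 gives $2\alpha_{0,j+1}+\alpha_{j+2}\in R$, so $\eta\in R$, contrary to Step 3.

The claim now follows from Lemma 5.1(1), Step 2, and $\alpha_{0,n}\in R$.

**Step 5. $\Omega$ has form (E2) or (E3).**

Suppose first that $\Omega W_K=\Omega$, so that $\Omega=\Omega(v,K)$. The reflection in the top root of $\mathcal C_m$ lies in $c_mW_K$, so $c_m\le v$. By (F2), $\ell(v)=|\mathcal C_m|=\ell(c_m)$. Thus $v=c_m$.

By (F1), this covers the case of infinite $W_K$. Otherwise $R$ is finite, so $\Omega=[e,w]$. It suffices to show that $K$ consists entirely of right descents of $w$, or entirely of left descents.

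Suppose neither holds. Lemmas 2.4 and 5.1(3) give a single $k\in K$ and roots $\varepsilon,\varepsilon'\in\mathcal C_m$ with
$$s_ks_\varepsilon\in\Omega,\qquad s_{\varepsilon'}s_k\in\Omega,\qquad s_k\varepsilon,\ s_k\varepsilon'\notin R .$$
By inversion we may assume $\varepsilon\le\varepsilon'$. Then $s_\varepsilon s_k\le s_{\varepsilon'}s_k$ lies in $\Omega$ too. Since $\varepsilon-\alpha_k$ is not a root, $\{\varepsilon,\alpha_k\}$ is a sub-basis. Its pattern contains both elements of length two, and $|\varepsilon|\le|\alpha_k|$. Lemma 2.6 gives $s_k\varepsilon\in R$, a contradiction. ∎

## 7. Sets that are not prime are bundles

In this section we assume either that all given Schubert sets are smooth, or that they are rationally smooth and $\Gamma$ is a simply laced forest.

**Lemma 7.1.** *Let $\Omega_0\ne W$, and let $\Omega_1,\Omega_2$ contain $\Omega_0$. Suppose $s\Omega_0\subseteq\Omega_1$ and $\Omega_0s\subseteq\Omega_2$ for all $s\in S$. Then some reflection lies in $(\Omega_1\cap\Omega_2)\setminus\Omega_0$.*

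*Proof.* Restrict to a minimal standard parabolic subgroup not contained in $\Omega_0$. We may thus assume that $\Gamma$ is connected and that $\Omega_0$ contains all proper standard parabolic subgroups. Both $\Omega_1$ and $\Omega_2$ strictly contain $\Omega_0$. By Lemma 2.3(2), each contains a new reflection, which necessarily has full support.

In the forest case both are then full, by Proposition 4.1, and we are done.

In the smooth case we claim that there is a least positive root $\mu$ outside $R(\Omega_0)$. If $\alpha_S\notin R(\Omega_0)$, take $\mu=\alpha_S$. Otherwise $\Omega_0$ is prime and Proposition 6.1 applies. The missing root $\eta$ has full support, so $l=n$. There are three cases.

- If $n=1$, take $\mu=\eta$.
- If $n\ge2$ and $a_n=2$, the roots involving $\alpha_0$ form a chain. Take the first missing one.
- If $n\ge2$ and $a_n\ge3$, take $\mu=\xi_{n-1}$, by Lemma 5.1(1).

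By Lemma 2.1, $\mu\in R(\Omega_1)\cap R(\Omega_2)$. If $\mu$ is real, use $s_\mu$. If it is imaginary, both sets are full and any missing reflection will do. ∎

**Proposition 7.2.** *If $S(w)=S$ and $\Omega=\Omega(w,J)$ is not prime, then $w$ has a BP decomposition with both factors nontrivial.*

*Proof.* For some $t,s$, the set $\Omega$ contains no path word from $t$ to $s$. We may assume $s\notin J$. Indeed, if $s\in J$, then $S(w)=S$ provides a path to $s$ from some $s'\notin J$ whose other vertices lie in $J$. Since $\Omega W_J=\Omega$, there is then no path word from $t$ to $s'$ in $\Omega$ either.

So there are proper subsets $I'$ and $I\supseteq J$ with $w\in W_{I'}W_I$. Choose such a pair minimal under inclusion, and put $M=I\cap I'$. Then $\Omega\subseteq W_{I'}W_I$, and there is a reduced factorization
$$w=v\,y\,u .$$
Here $v\in W_{I'}$ is minimal in $wW_I$, the element $u\in W_I$ is minimal in $W_{I'}w$, and $y\in W_M$. Both $v$ and $u$ are nontrivial. By minimality, $S(v)=I'$ and $J\cup S(u)=I$.

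We prove that $vW_Mu\subseteq\Omega$. This implies that $v\cdot(yu)$ is a BP decomposition.

Let $v'\le v$ range over elements minimal in their cosets $v'W_I$. Let $u'\le u$ range over elements minimal in their cosets $W_{I'}u'$. For a reflection $r$, set $f_r(v',u')=1$ if $v'ru'\in\Omega$, and $0$ otherwise.

*Claim 1. If $r\in W_I\setminus W_{I'}$, then $f_r$ does not depend on $v'$.*

Consider a cover $v_0<v_1=v_0s_\gamma$. Then $\gamma\in\Phi_{I'}\setminus\Phi_I$. In the plane spanned by $\gamma$ and the root of $r$, every other positive real root is supported in neither $I$ nor $I'$. By Lemma 3.1(2), its reflection $r'$ lies outside $W_{I'}W_I$, so $f_{r'}=0$. Lemma 2.3(1) gives $1+f_r(v_0,u')=1+f_r(v_1,u')$.

*Claim 2. If $t\in W_M$ is a reflection, then*
$$f_t(e,e)-f_t(e,u)=f_t(v,e)-f_t(v,u). \tag{2}$$

Consider a cover $u_0<u_1=s_\beta u_0$. Let $\Pi$ be spanned by $\beta$ and the root of $t$. Every reflection of $W_\Pi$ other than $t$ lies in $W_I\setminus W_{I'}$. Summing over the reflections of $W_\Pi$, Lemma 2.3(1) gives
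$$\sum_r f_r(v',u_0)=\sum_r f_r(v',u_1).$$
If these sums are finite, Claim 1 shows that $f_t(v',u_0)-f_t(v',u_1)$ is independent of $v'$. If they are infinite, they are so for all $v'$, and that difference is always zero. Adding along a chain from $e$ to $u$ proves (2).

Now let $\Omega_{v',u'}=\{z\in W_M:v'zu'\in\Omega\}$. This is the pattern at $v'u'$ for the sub-basis $\{v'\alpha_j:j\in M\}$. For $j\in M$, the subword property gives
$$s_j\,\Omega_{v,u}\subseteq\Omega_{e,u},\qquad \Omega_{v,u}\,s_j\subseteq\Omega_{v,e}.$$
The first holds because $j\in S(v)$, and the second because $j\in S(u)\cup J$.

If $\Omega_{v,u}\neq W_M$, Lemma 7.1 provides a reflection $t$ with $f_t(v,u)=0$ and $f_t(e,u)=f_t(v,e)=1$. Then $f_t(e,e)=1$ as well, and (2) reads $0=1$. So $\Omega_{v,u}=W_M$. ∎

## 8. Proofs of the main results

*Proof of Theorem A.* Elementary pairs are smooth by Section 5, and bundles with smooth base and fibre are smooth. This proves sufficiency.

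For necessity, use induction on $\ell(w)$ and restrict to the Levi subgroup given by $S(w)$. If $\Omega$ is prime, the pair is elementary by Proposition 6.1 and (F1). Otherwise Proposition 7.2 gives a bundle whose base and fibre are smooth and of smaller dimension. Concatenate their factorizations, using associativity of BP decompositions. ∎

*Proof of Theorem B.* By Theorem A and associativity, it suffices to treat elementary pairs. Let $D=\{s\in S:\Omega s=\Omega\}$. The projection to $G/P_D$ has a finite-dimensional flag variety as fibre, and this is a tower of varieties of kind 1. Its image $X$ is a point for (E1) and a projective space for (E2).

Consider (E3). By Lemma 5.1(2), an element $j\in K$ lies in $D$ exactly when $s_j$ preserves $\mathcal C_m$. If all do, $\Omega$ has form (E2), by Step 5 of Proposition 6.1. Otherwise $K$ has a multiple edge, $m\ge2$, and $D\cap K=K\setminus k$, with $k$ as in Lemma 5.1(3).

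Suppose $a_1\ge2$. Then $s_0s_1\in\Omega$ and $s_0s_1s_0\notin\Omega$. So $D=K\setminus k$ and $X$ has Picard number two. Since $\Omega$ is prime, the base of any BP decomposition for $(D,I)$ with $I\ne S$ has full support. The BP condition then forces $\Omega W_I=\Omega$, so $I=D$. This is kind 3.

Suppose $a_1=1$. Then $c_m^{-1}s_0=s_1c_m^{-1}$, so $D=S\setminus k$. The variety $X\subseteq\mathbb P(V(\omega_k))$ is stable under the Levi subgroup $L_K$. It contains the line through the extremal vectors $v,v'$ of weights $\omega_k$ and $\omega_k-\alpha_{0,k}$. These are highest weight vectors for $L_K$, with the fundamental weights of $K$ at $k$ and $k+1$.

The orbit $L_K[v+v']$ has dimension $\ell(w_K)-\ell(w_{K\setminus\{k,k+1\}})+1$, while $\dim X=\ell(w_K)+\ell(c_m)-\ell(w_D)$. Put $d=2(n-k)-1$ if $a_n=2$, and $d=n-k$ otherwise. Then
$$\ell(w_D)-\ell(w_{K\setminus\{k,k+1\}})=k+d=\ell(c_m)-1 .$$
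So the two dimensions agree, and $X=\overline{L_K[v+v']}$. This is Pasquier's construction [P]. The choices $K=B_n,C_n,F_4,G_2$ give exactly the varieties of kind 2. ∎

For example, the varieties of kind 2 attached to $B_4$, $F_4$ and $G_2$ are Schubert varieties of the affine groups $F_4^{(1)}$, $E_6^{(2)}$ and $D_4^{(3)}$.

*Proof of the Corollary.* In Theorem A we have $r\le|S|$, and there are finitely many elementary pairs. This gives (1). A symmetric Cartan matrix has no ascending paths, which gives (3). Parts (2) and (4) follow from Theorem B and the list of affine diagrams. ∎

*Proof of Theorem C.* Let $\Gamma$ be a simply laced forest. Propositions 4.1 and 7.2, with the induction used for Theorem A, express every rationally smooth Schubert variety as an iterated bundle of flag varieties. So it is smooth.

Conversely, if $s,t$ are joined by a multiple edge, then $sts$ and $tst$ are both rationally smooth. By Lemma 2.6, at most one is smooth. If $\Gamma$ is simply laced and has a cycle, it has a subdiagram $\widetilde A_n$. Mitchell's spiral varieties (see [BM1, BM2]) then give infinitely many rationally smooth Schubert varieties. By the Corollary, only finitely many are smooth. ∎
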